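\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title[Blow-up for perturbed DNLS]{Blow-up under subcritical perturbations of the derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
All $H^1$ solutions of the derivative nonlinear Schr\"odinger equation are known to be global and bounded. We prove that this fails, on the line and on the circle, under arbitrarily small conservative perturbations $k(x)|u|^{2q}u$ which are subcritical for the scaling. For $1<q<2$ there are finite time blow-up solutions of every mass $M\ge 2\pi$. For $q\le1$ there is blow-up in infinite time; in particular, every non-constant smooth potential produces linear growth of the $H^1$ norm. The threshold $2\pi$ is sharp, and the rates are optimal below mass $4\pi$. In the opposite direction, we prove forward global existence for data of any size when the perturbation is a non-decreasing potential.
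\end{abstract}

\maketitle

\section{Introduction}
We consider the derivative nonlinear Schr\"odinger equation (DNLS) with a lower order term,
\begin{equation}\label{eq}
\left\{\aligned
&i\partial_tu+\partial_x^2u=i\partial_x(|u|^2u)+k(x)|u|^{2q}u,\qquad x\in X,\\
&u(t_0,x)=u_0(x)\in H^1(X).
\endaligned\right.
\end{equation}
Here $X=\R$ or $X=\T=\R/2\pi\mathbb Z$, and $k$ is real, smooth, and bounded together with its derivatives. We take $q=0$ or $\frac12\le q<2$. The last term is a linear potential for $q=0$, and would be $L^2$ critical for $q=2$. The range $0<q<\frac12$ is omitted only to keep the local theory standard.

For $k=0$, Hayashi and Ozawa \cite{HO} obtained global solutions for mass $\int|u|^2<2\pi$. Wu \cite{Wu1,Wu2} reached $4\pi$ by using the momentum; see \cite{MO} for the circle. The number $4\pi$ is the mass of the algebraic soliton. Kwon and Wu \cite{KW} proved a conditional stability theorem for this soliton modulo scaling, and identified it as the only possible blow-up profile of mass $4\pi$. Bahouri and Perelman then used complete integrability to exclude blow-up for every mass, on the line \cite{BP1} and on the circle \cite{BP2}; see also \cite{HKNV}. Shen, Wu and Yang \cite{SWY} removed the scaling from the stability theorem, again by integrability.

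It is natural to ask whether this global regularity is robust. For the defocusing energy critical Schr\"odinger equation, for instance, global existence survives subcritical perturbations of either sign \cite{TVZ}. We show that for DNLS it does not. The cause is the standing soliton, whose profile is
$$
Q(x)=2\,\mathrm{sech}^{\frac12}(2x),\qquad -Q''+Q-\tfrac3{16}Q^5=0.
$$
We write $Q_\mu(x)=\mu^{1/2}Q(\mu x)$ and note that
$$
\int Q^2=2\pi,\qquad \int Q^4=16,\qquad \int (Q')^2=\frac1{16}\int Q^6=\pi .
$$

Put $\rho=|u|^2$ and $j=\im(\bar uu_x)-\frac34\rho^2$, so that $\rho_t+2j_x=0$. Let $m_x=\rho$ and $m_t=-2j$; on the line, $m=\int_{-\infty}^x\rho$. The gauged function $v=e^{-\frac34im}u$ satisfies $j=\im(\bar vv_x)$ and
\begin{equation}\label{veq}
iv_t+v_{xx}=U[v]v,\qquad U[v]=-\im(\bar vv_x)-\tfrac3{16}|v|^4+k|v|^{2q}.
\end{equation}
On $\T$, $v$ is periodic up to a constant phase, and integrals are taken over $(-\pi,\pi)$. With the densities
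$$
p=j+\tfrac14\rho^2,\qquad e=|v_x|^2-\tfrac1{16}\rho^3,\qquad g=\tfrac1{q+1}\rho^{q+1},
$$
we define
$$
M=\int\rho,\qquad P=\int p,\qquad E_0=\int e,\qquad E=E_0+\int kg.
$$
The mass $M$ and the energy $E$ are conserved. The momentum $P$ is not:
\begin{equation}\label{law}
p_t+\partial_x\big(2e+qkg-\tfrac12\rho_{xx}\big)=-k'g .
\end{equation}
Our assumption on $k$ is that, after a translation,
\begin{equation}\label{hyp}
k(0)=0,\qquad k'(0)<0 .
\end{equation}
Set $\beta=\frac{|k'(0)|}{4(q+1)}\int Q^{2q+2}$, and let $N(t)$ be the following solution of $N'=\beta N^q$:
$$
N(t)=\begin{cases}
\big((q-1)\beta|t|\big)^{-\frac1{q-1}},\quad t<0,& q>1,\\
e^{\beta t},&q=1,\\
\big((1-q)\beta t\big)^{\frac1{1-q}},\quad t>0,&q<1.
\end{cases}
$$

\begin{thm}\label{thm1}
Let $1<q<2$ and assume \eqref{hyp}. For every $M\ge2\pi$ there are $t_0<0$ and a solution $u\in C([t_0,0);H^1(X))$ of \eqref{eq} with mass $M$ which blows up at $t=0$, with
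$$
\|u_x(t)\|_{L^2}=\big(\sqrt{10\pi}+o(1)\big)N(t).
$$
Moreover, there are $\theta(t)$, $y(t)=O(N(t)^{-2})$ and $\varphi\in H^1$ of mass $M-2\pi$ such that
$$
v(t)-e^{i\theta(t)}Q_{N(t)}(\cdot-y(t))\to\varphi\quad\mbox{in }H^1.
$$
\end{thm}

\begin{thm}\label{thm2}
Let $q\le1$ and assume \eqref{hyp}. There is a solution $u\in C([t_0,\infty);H^1(X))$ of mass $2\pi$ for which the same asymptotics hold as $t\to\infty$, with $\varphi=0$.
\end{thm}

The function $k$ may have small support and be as small as we like. If $k'(0)>0$, the symmetry $u\mapsto\bar u(-t,-x)$ gives blow-up backward in time. For $q=0$, adding a constant to $k$ only changes the phase of $u$. Hence \emph{every non-constant potential} admits a solution whose $H^1$ norm grows linearly in one time direction. The next result shows that the threshold, the rates and the sign in \eqref{hyp} are sharp.

\begin{thm}\label{thm3}
Let $u$ be a solution of \eqref{eq} with $M<4\pi$.
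\begin{itemize}
\item[(i)] If $M<2\pi$, then $u$ is global and bounded in $H^1$.
\item[(ii)] If $q\le1$, then $u$ is global, with $\|u(t)\|_{H^1}\lesssim(1+|t|)^{\frac1{1-q}}$ for $q<1$ and $\|u(t)\|_{H^1}\lesssim e^{C|t|}$ for $q=1$. If $q>1$ and $u$ blows up at time $T$, then $\|u(t)\|_{H^1}\gtrsim|T-t|^{-\frac1{q-1}}$.
\item[(iii)] If $X=\R$ and $k'\ge0$, then $u$ exists and is bounded in $H^1$ for $t\ge t_0$.
\end{itemize}
\end{thm}

For potentials with the sign in (iii), global existence holds at any mass.

\begin{thm}\label{thm4}
Let $X=\R$, $q=0$, $k'\ge0$, $t_0=0$ and $\omega=\int k'$. For every $u_0\in H^1(\R)$ the solution exists for all $t\ge0$, and
$$
\|u_x(t)\|_{L^2}\le C(M)^{1+\omega t}\big(\|\partial_xu_0\|_{L^2}+\sqrt\omega\big).
$$
\end{thm}

For $k=0$ this recovers the global $H^1$ bound for DNLS. To our knowledge, Theorems \ref{thm1} and \ref{thm2} are the first blow-up results for a subcritical conservative perturbation of DNLS. The closest earlier one is Wu's blow-up on the half line \cite{Wu1}, where the boundary breaks the conservation of momentum. We do not claim that our solutions are stable, and we do not decide global existence for general potentials when $M\ge4\pi$.

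The construction uses the following variational estimate. Fix an even function $\zeta\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and put
$$
S_{\theta,\mu,y}=e^{i\theta}\zeta\,Q_\mu(\cdot-y),\qquad \|f\|_N^2=\|f_x\|_{L^2}^2+N^2\|f\|_{L^2}^2.
$$

\begin{prop}\label{prop1}
Let $N$ be large. Let $w\in H^1$ (periodic up to a phase if $X=\T$) satisfy $\|w-S_{\theta_0,N,0}\|_N\le N^{1/2}$ for some $\theta_0$. Then $w=S_{\theta,\mu,y}+r$, where
\begin{gather}
|\mu-N|+N^2|y|+\|r\|_N\lesssim N^{1/2},\label{rough}\\
\|r\|_N^2\le C_0E_0(w)+C_1\big(N^2|M(w)-2\pi|+N^{-2}\big).\label{coer}
\end{gather}
\end{prop}

The mechanism is as follows. Since $E_0(Q_\mu)=0$ and $P(Q_\mu)=4\mu$, a standing soliton stores momentum by contracting, at no cost in energy. So an external force makes it contract instead of moving it, and \eqref{law} predicts $\mu'=\beta\mu^q$. The difficulty is to keep it at the zero of $k$. We do so with an almost monotone virial quantity, and no refined approximate profile is needed. The backward compactness scheme is due to Merle \cite{Me}; see \cite{RS,LMR} for its use in perturbed mass critical Schr\"odinger equations. Adding a regular part is an idea of Bourgain and Wang \cite{BW}. Theorem \ref{thm4} comes from a comparison principle for the phase of the Kaup--Newell transmission coefficient.

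Section 2 contains the proof of Proposition \ref{prop1}. The blow-up solutions are built in Section 3, and the a priori bounds are proved in Section 4.

We use the local theory of Takaoka \cite{Ta} and Herr \cite{He}. They solve a gauged DNLS by contraction in Bourgain spaces embedded in $C_tH^s$. For $\frac12<s\le1$, our extra term is gauge invariant and locally Lipschitz on $H^s$, so it is absorbed in the same contraction. Thus \eqref{eq} is locally well-posed in $H^s$, with lifespan depending only on the norm and with persistence of regularity. The conservation laws and \eqref{law} extend to $H^1$ solutions by approximation.

\section{Proof of Proposition \ref{prop1}}

Let $\Lambda Q=\frac12Q+xQ'$ and
$$
L_+=-\partial_x^2+1-\tfrac{15}{16}Q^4,\qquad L_-=-\partial_x^2+1-\tfrac3{16}Q^4 .
$$
We recall the coercivity property due to Weinstein \cite{We2}.

\begin{lem}\label{lemW}
If $h=h_1+ih_2\in H^1(\R)$ and $(h_1,Q')=(h_1,\Lambda Q)=(h_2,Q)=0$, then
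$$
(L_+h_1,h_1)+(L_-h_2,h_2)\ge c\|h\|_{H^1}^2-C(h_1,Q)^2 .
$$
\end{lem}

Indeed, $L_-\ge0$ has kernel $\R Q$, and the form of $L_+$ is non-negative on $Q^\perp$, where it vanishes only on the span of $Q'$ and $\Lambda Q$.

First let $f\in H^1(\R)$ with $\|f-e^{i\theta_0}Q_N\|_N\lesssim N^{1/2}$. After rescaling, the implicit function theorem gives $f=e^{i\theta}(Q+h)_\mu(\cdot-y)$, with $h$ as in Lemma \ref{lemW} and
$$
|\mu/N-1|+N|y|+\|h\|_{H^1}\lesssim N^{-1/2}.
$$
Since $Q$ is a critical point of $E_0+M$,
$$
\mu^{-2}E_0(f)+M(f)-2\pi=(L_+h_1,h_1)+(L_-h_2,h_2)+O(\|h\|_{H^1}^3).
$$
Also $2(h_1,Q)=M(f)-2\pi-\|h\|_{L^2}^2$. Hence $d=\|f-e^{i\theta}Q_\mu(\cdot-y)\|_N$ satisfies
\begin{equation}\label{line}
d^2\le CE_0(f)+C'N^2|M(f)-2\pi|.
\end{equation}
If $X=\R$, we take $f=w$. The cutoff $\zeta$ only causes exponentially small errors, and the proposition follows.

If $X=\T$, choose $x_*\in[2,3]$ with $|w(x_*)|\le\|w\|_{L^2(2,3)}$. Let $f=w$ on $I=[x_*-2\pi,x_*]$, and extend $f$ continuously by multiples of $e^{-N\operatorname{dist}(x,I)}$. Then $\|f-e^{i\theta_0}Q_N\|_N\lesssim N^{1/2}$, and
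$$
|E_0(f)-E_0(w)|+N^2|M(f)-M(w)|\lesssim N|w(x_*)|^2\lesssim N^{-1}d^2+N^{-2}.
$$
The term $N^{-1}d^2$ is absorbed in \eqref{line}. This proves the proposition. \qed

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}

Let $T=0$ if $q>1$ and $T=\infty$ if $q\le1$. We begin with the regular part $z$ of the solution. If $q\le1$ or $M=2\pi$, we set $z=0$.

\begin{lem}\label{lemz}
Let $q>1$ and $M>2\pi$. There is $z\in C^1([-1,0];C^2)$, supported in $1\le x\le2$, such that $M(z(0))=M-2\pi$ and $R=iz_t+z_{xx}-U[z]z$ satisfies $\|R(t)\|_{L^2}\lesssim N(t)^{-4}$.
\end{lem}

\begin{proof}
Fix an integer $K\ge4/(q-1)$. On $(1,2)$ put $d=(x-1)(2-x)$ and $\varphi=c_0d^{2K+4}$, with $c_0>0$ chosen to give the right mass. We take $z=\varphi(1+a)$, where $a=\sum_{n=1}^Kt^na_n(x)$. Then
$$
R/\varphi=ia_t+a_{xx}+2\frac{\varphi'}\varphi a_x+\Big(\frac{\varphi''}{\varphi}-U[z]\Big)(1+a),
$$
and $U[z]$ depends smoothly on $a,a_x$ for $|a|\le\frac12$. Define the $a_n$ recursively so that the Taylor coefficients of $R$ in $t$ of order less than $K$ vanish. Each $x$-derivative costs a factor $d^{-1}$, so $|\partial_x^la_n|\lesssim d^{-2n-l}$ by induction. In particular $z$, extended by zero, has the stated regularity, and $U[z]$ is bounded.

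Let $c$ be small. Where $|t|\le cd^2$, Taylor's formula gives $|R|\lesssim\varphi\, d^{-2}(|t|/d^2)^K$. Where $|t|\ge cd^2$, each of $z_t$, $z_{xx}$ and $z$ obeys this bound. Thus $|R|\lesssim|t|^K\lesssim N^{-4}$.
\end{proof}

Both theorems follow from one uniform estimate.

\begin{prop}\label{prop2}
There is $t_0<T$ with the following property. For any $t_1\in(t_0,T)$, the solution with $v(t_1)=z(t_1)+S_{0,N(t_1),0}$ exists on $[t_0,t_1]$. For each $t$ in this interval there are $\theta,y$ with
\begin{equation}\label{unif}
\|v(t)-z(t)-S_{\theta,N(t),y}\|_{N(t)}\lesssim N(t)^{\frac q2-1},\qquad|y|\lesssim N(t)^{-2}.
\end{equation}
The constants are independent of $t_1$.
\end{prop}

\begin{proof}
Write $w=v-z$, $N=N(t)$ and $A=N^{q-2}$. Suppose that on some interval $[t_*,t_1]\subset[t_0,t_1]$,
\begin{equation}\label{boot}
\min_\theta\|w-S_{\theta,N,0}\|_N\le N^{1/2},\qquad|M(w)-2\pi|\le N^{q-4}.
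\end{equation}
Both inequalities are strict at $t_1$. We shall prove \eqref{unif} and improve \eqref{boot} strictly, provided $N(t_0)$ is large. The proposition then follows by continuity. Below, $o(1)$ tends to zero as $N\to\infty$, uniformly in $t_*,t_1$. We omit the exponentially small errors due to the tails of $Q_\mu$.

At each time, Proposition \ref{prop1} gives $w=S+r$ with $S=S_{\theta,\mu,y}$. These parameters will never be differentiated. With $\delta=\|r\|_N$ we have $\mu=(1+o(1))N$, $|y|\lesssim N^{-3/2}$, and
\begin{equation}\label{r}
\|r\|_{L^2}\le\frac\delta N,\qquad\|r\|_{L^\infty}^2\lesssim\frac{\delta^2}N\lesssim1,\qquad\delta^2\le C_0E_0(w)+CA .
\end{equation}
Let $b\in C^2$ be bounded with its derivatives, and $b(0)=0$. We claim that
\begin{equation}\label{wt}
\int b\,g(w)=\frac{4\beta\, b'(0)}{|k'(0)|}\,\mu^qy+O(A)+o(1)\delta^2 .
\end{equation}
With $S$ in place of $w$, this follows from Taylor's formula and the evenness of $Q$. The difference is bounded by a constant times
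$$
\int|x||S|^{2q+1}|r|+\int|r|^{2q+2}\lesssim A\delta+N^{-2}\delta^2\lesssim A+o(1)\delta^2 ,
$$
which proves \eqref{wt}.

\medskip\noindent\emph{Step 1. The position controls the error.}
By Lemma \ref{lemz}, $|\frac d{dt}E(z)|\lesssim\|R\|_{L^2}$. By \eqref{wt}, $E(S_{0,N(t_1),0})=O(N(t_1)^{q-2})$. Conservation of energy therefore gives $E(v(t))=E(z(t))+O(A)$.

On the support of $z$ we have $w=r$. After one integration by parts,
$$
|E(v)-E(z)-E(w)|\lesssim\|r\|_{L^2}\lesssim A+N^{-q}\delta^2 ,
$$
and the left side vanishes unless $q>1$. Using \eqref{wt} with $b=k$, we obtain
$$
E_0(w)=4\beta\mu^qy+O(A)+o(1)\delta^2 .
$$
By \eqref{r}, there are constants $C_2,C_3$ such that
\begin{equation}\label{Y}
Y:=y+C_2N^{-2}\ge0,\qquad\delta^2\le C_3N^qY .
\end{equation}

\medskip\noindent\emph{Step 2. The virial estimate.}
Fix $\sigma>0$ with $\sigma C_3/\beta\le\frac12(1-\frac q2)$. Choose even functions $\psi,\eta\in C_c^\infty(-\frac12,\frac12)$ such that
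$$
0\le\psi\le1,\qquad0\le\eta\le\sigma,\qquad\int\psi^2=\int\eta,
$$
with $\psi=1$ and $\eta=0$ near the origin. The function $\chi(x)=\int_0^x(\psi^2-\eta)$ is odd, is supported in $(-\frac12,\frac12)$, and equals $x$ near the origin. Note that $v=w$ on its support. Define
$$
D(t)=\int\chi\,p(v).
$$
We have $\int\chi p(S)=\frac14\int\chi|S|^4=4\mu y$. Since
$$
N\|xS\|_{L^2}+\|xS_x\|_{L^2}+\|x|S|^3\|_{L^2}\lesssim1,
$$
the terms of $D$ linear in $r$ are $O(\delta/N)$. The remaining error is $O((\delta+\delta^2)/N)$. By \eqref{Y} and $q<2$,
\begin{equation}\label{D}
D=(4+o(1))NY+O(N^{-1}).
\end{equation}
From \eqref{law},
$$
D'=2\int(\psi^2-\eta)e-\frac12\int\chi'''\rho+\int(q\chi'k-\chi k')g .
$$
The second term is $O(N^{-2}\delta^2)$. By \eqref{wt}, the third is $4\beta(1-q)\mu^qy+O(A)+o(1)\delta^2$. For the first, we have $\int\eta e\le2\sigma\delta^2$ and
$$
\int\psi^2e=E_0(\psi w)+\int\psi\psi''\rho-\frac1{16}\int(\psi^2-\psi^6)\rho^3=E_0(\psi w)+O(N^{-2}\delta^2).
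$$
We now use the sharp Gagliardo--Nirenberg inequality \cite{We1},
\begin{equation}\label{GN}
\|f\|_{L^6(\R)}^6\le\frac4{\pi^2}\|f\|_{L^2}^4\|f_x\|_{L^2}^2 .
\end{equation}
Since $M(\psi w)\le2\pi+N^{q-4}$ and $\|(\psi w)_x\|_{L^2}\lesssim N$, it gives $E_0(\psi w)\ge-CA$. Altogether, by \eqref{Y} and $N'=\beta N^q$,
$$
D'\ge4N'Y\big(1-q-\sigma C_3/\beta-o(1)\big)-CA .
$$
The coefficient may be negative, and we correct it with a power of $N$. By \eqref{D} and $Y\ge0$,
$$
(N^{\frac q2}D)'\ge N^{\frac q2}\Big[4N'Y\Big(1-\frac q2-\frac{\sigma C_3}\beta-o(1)\Big)-CA\Big]\ge-CN^{\frac q2-2}N'.
$$
By parity, $D(t_1)=0$. We integrate from $t$ to $t_1$ and use $q<2$ to get $D(t)\le C/N$. Then \eqref{D} and \eqref{Y} yield
\begin{equation}\label{good}
|y|\lesssim N^{-2},\qquad\delta\lesssim N^{\frac q2-1}.
\end{equation}

\medskip\noindent\emph{Step 3. The scale.}
Let $n(t)=\frac14\int\zeta p(v)$, so that $n=\mu+O(\delta)$. We test \eqref{law} with $\zeta$. The terms containing derivatives of $\zeta$ are $O(\delta^2)$. For the source term, we apply \eqref{wt} with $b=\zeta k'-k'(0)$, together with
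$$
|k'(0)|\int g(w)=4\beta\mu^q+O(N^{q-1}\delta).
$$
By \eqref{good}, this gives $n'=\beta n^q\big(1+O(N^{\frac q2-2})\big)$. If $F'(s)=s^{-q}$, then
$$
\big|\big(F(n)-F(N)\big)'\big|\lesssim N^{\frac q2-2}\lesssim N^{-\frac q2-2}N'.
$$
Integrating from $t_1$, we find $|n-N|\lesssim N^{\frac q2-1}$, and hence $|\mu-N|\lesssim N^{\frac q2-1}$. Moreover,
$$
\|S_{\theta,\mu,y}-S_{\theta,N,y}\|_N\lesssim|\mu-N|,\qquad\|S_{\theta,N,y}-S_{\theta,N,0}\|_N\lesssim N^2|y|.
$$
This proves \eqref{unif} and improves the first bound in \eqref{boot} to $O(1)$.

\medskip\noindent\emph{Step 4. The mass.}
If $z=0$, then $M(w)$ is constant and we are done. Otherwise $q>1$, and since $U$ is real,
$$
\frac d{dt}M(w)=2\int(U[v]-U[z])\im(z\bar r)-2\im\int R\bar r .
$$
On the support of $z$,
$$
U[v]-U[z]=\partial_x\im(z\bar r)+O(|r|+|r||r_x|).
$$
The first term contributes an exact derivative. By \eqref{r} and \eqref{good},
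$$
\Big|\frac d{dt}M(w)\Big|\lesssim N^{-2}\delta^2+N^{-\frac32}\delta^3+N^{-4}\lesssim N^{\frac q2-\frac92}N'.
$$
Thus $|M(w)-2\pi|\lesssim N^{\frac{1-q}2}N^{q-4}$, which improves the second bound in \eqref{boot}.
\end{proof}

Now let $t_n\to T$, and let $u_n$ be the solutions of \eqref{eq} given by Proposition \ref{prop2} with $t_1=t_n$. They are bounded in $H^1$ on each compact subinterval of $[t_0,T)$. If $X=\R$, the law $\rho_t+2j_x=0$ and \eqref{unif} give, for fixed $\tau<T$, $L\ge2$ and large $n$,
$$
\int_{|x|>2L}|u_n(t_0)|^2\le\int_{|x|>L}|u_n(\tau)|^2+\frac{C(\tau)}L\le CN(\tau)^{q-4}+\frac{C(\tau)}L .
$$
So for either $X$, a subsequence of $u_n(t_0)$ converges in $L^2$, and therefore in $H^{3/4}$, to some $u_0\in H^1$ of mass $M$.

By the local theory, the solution $u$ with data $u_0$ exists on $[t_0,T)$, and $u_n\to u$ in $H^{3/4}$ locally uniformly in time. The gauged functions converge as well, up to a constant phase. By weak lower semicontinuity, $v$ satisfies \eqref{unif} for all $t\in[t_0,T)$. Since $q<2$, this is the asserted convergence in $H^1$, with $\varphi=z(0)$ when $q>1$. Finally, $|u_x|=|v_x+\frac34i|v|^2v|$, so
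$$
N^{-2}\|u_x\|_{L^2}^2\to\int(Q')^2+\frac9{16}\int Q^6=10\pi .
$$
This proves Theorem \ref{thm1} and Theorem \ref{thm2}. \qed

\section{Proof of Theorem \ref{thm3} and Theorem \ref{thm4}}

At fixed mass, the $H^1$ norms of $u$ and $v$ are comparable, and on the line so are $\|u_x\|_{L^2}$ and $\|v_x\|_{L^2}$. We also have
\begin{equation}\label{low}
\int g\lesssim1+\|v_x\|_{L^2}^q,\qquad|P|\lesssim1+\|v_x\|_{L^2}.
\end{equation}
The next lemma is essentially the inequality of Wu \cite{Wu2} (see \cite{MO} for $\T$). We include a short proof.

\begin{lem}\label{lemWu}
If $M<4\pi$, then $\|v_x\|_{L^2}^2\le C(M)(|E_0|+P^2+1)$. On $\R$, $P$ may be replaced by $\max(P,0)$.
\end{lem}

\begin{proof}
We work on $\R$, or on a period starting at a minimum of $\rho$. The boundary value $\rho_0$ of $\rho$ is then at most $2$. Let $m$ and $\Pi$ be the primitives of $\rho$ and $p$ vanishing at the left end, and put $Z=\frac12\rho+i\Pi$. Then
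$$
\partial_x(e^{-im/4}Z)=e^{-im/4}\,\bar vB,\qquad B=v_x+\tfrac i4(\rho-Z)v .
$$
Hence $e^{-im/4}Z=\Xi(m)$ with $\Xi\in H^1(0,M)$. Expanding $|B|^2$, we find
$$
\int_0^M\Big(|\Xi'|^2-\frac{|\Xi|^2}{16}\Big)dm\le\int\Big(|B|^2-\frac{\rho|Z|^2}{16}\Big)dx=\int\Big(e+\frac14(\Pi\rho)_x\Big)dx=E_0+\frac{P\rho_0}4 .
$$
The boundary values of $\Xi$ are $O(1+|P|)$, and $(\pi/M)^2>\frac1{16}$. We subtract an affine function and apply Wirtinger's inequality to get
$$
\int\rho^3\,dx\le4\int_0^M|\Xi|^2\,dm\lesssim\max(E_0,0)+P^2+1 .
$$
This gives the first claim. If $X=\R$ and $P<0$, apply the last bound to $e^{-iPx/M}v$, which has zero momentum and energy at most $E_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Part (i) follows from the conservation of $E$, \eqref{low} and \eqref{GN}; on $\T$, apply \eqref{GN} to $|v|-\min|v|$. For $M<4\pi$, Lemma \ref{lemWu} and \eqref{low} show that $1+\|v_x\|_{L^2}$ is comparable to $1+|P|$. By \eqref{law}, $|P'|\lesssim(1+|P|)^q$, which gives (ii). If $k'\ge0$, then $P$ is non-increasing, and the second claim of the lemma gives (iii).
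\end{proof}

\subsection*{Proof of Theorem \ref{thm4}}
For $f\in L^1\cap L^2(\R)$ and $\lambda>0$, consider the scalar equation
\begin{equation}\label{pr}
\phi'=-\lambda+\sqrt{2\lambda}\,\im(fe^{-i\phi}).
\end{equation}
Let $\phi_\pm=\lim_{x\to\pm\infty}(\phi+\lambda x)$. The map $T_f:\phi_-\mapsto\phi_+$ is increasing and commutes with translation by $2\pi$. Define
$$
\Phi(f,\lambda)=\frac1{2\pi}\int_0^{2\pi}\big(T_f(\phi)-\phi\big)\,d\phi .
$$
This is a smooth function of $f\in L^1$. The Kaup--Newell system \cite{KN} can be written as
\begin{equation}\label{KN}
\psi_1'=\tfrac\lambda2(i\psi_1+\bar f\psi_2),\qquad\psi_2'=-\tfrac{i\lambda}2\psi_2+f\psi_1 ,
\end{equation}
and \eqref{pr} is the equation for $e^{i\phi}=\sqrt{\lambda/2}\,\psi_2/\psi_1$. Let $a(\lambda)=\lim_{x\to\infty}e^{-i\lambda x/2}\psi_1$ for the solution asymptotic to $(e^{i\lambda x/2},0)$ at $-\infty$. For $\lambda>0$ the quantity $|\psi_1|^2-\frac\lambda2|\psi_2|^2$ is constant. It follows that $T_f(\phi)-\phi=-2\arg(a+be^{i\phi})$ for some $b$ with $|b|<|a|$. Thus $\Phi=-2\arg a$, with the continuous branch vanishing at $\lambda=0$.

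We use the following known facts; see \cite[Section 2.1]{BP1} and \cite[Section 2.3]{BP2}, where $x$ is reflected and the spectral parameter is $-\lambda/2$. The function $a$ is conserved by Schwartz solutions of DNLS. For $f\in C_c^\infty$, it has finitely many zeros $\lambda_l=\xi_l-i\eta_l$ with $\eta_l>0$. The measure $d\nu=\frac2{\pi s}\log|a(s)|\,ds$ is non-negative, $\nu(\R)\le M(f)$, and the trace formulas read
\begin{gather}
M(f)-\Phi(f,\lambda)=4\sum_l\arg(\lambda-\lambda_l)+\mathrm{p.v.}\!\int\frac{s\,d\nu(s)}{s-\lambda},\label{tr1}\\
P=4\sum_l\eta_l-\int s\,d\nu,\qquad E_0=\int s^2d\nu-4\sum_l\xi_l\eta_l .\label{tr2}
\end{gather}
Here the arguments lie in $(0,\pi)$, and $P,E_0$ are evaluated at $u=f$.

\begin{lem}\label{lemPhi}
Let $f\in L^1\cap L^2(\R)$ with $M(f)\le M$, and let $|\cdot|_{\log}$ denote the measure $d\lambda/\lambda$.
\begin{itemize}
\item[(a)] $\big|\{\lambda>0:\Phi(f,\lambda)>M(f)+1\}\big|_{\log}\le CM$.
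\item[(b)] If $f\in H^1$, then $\big|\{\lambda>C(M)\|f'\|_{L^2}:\Phi(f,\lambda)<M(f)-1\}\big|_{\log}\le1$.
\end{itemize}
\end{lem}

\begin{proof}
By approximation and Fatou's lemma, we may take $f\in C_c^\infty$.

(a) Let $\lambda\in[L,2L]$ with $L$ dyadic. In \eqref{tr1}, the zeros and the regions $s<0$ and $s>4L$ give non-negative contributions. The region $0<s<L/2$ gives at least $-b_L$, where $b_L=\frac2L\int_0^{L/2}s\,d\nu$. Since $\sum_Lb_L\lesssim M$, only $O(M)$ values of $L$ have $b_L>\frac12$. By the weak $(1,1)$ bound for the Hilbert transform, the remaining part is less than $-\frac12$ only on a set of length $\lesssim L\,\nu([L/2,4L])$. Summing over $L$ proves (a).

(b) At a zero $\xi-i\eta$, the system \eqref{KN} has a solution decaying at both ends. Let $J=\int f\psi_1\bar\psi_2$. Integrating $(|\psi_2|^2)'$ and $(|\psi_1|^2)'$ gives
$$
2\re J=\eta\|\psi_2\|_{L^2}^2,\qquad\eta\|\psi_1\|_{L^2}^2+\xi\re J=\eta\im J .
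$$
Hence $\|\psi_1\|_{L^2}^2+\frac\xi2\|\psi_2\|_{L^2}^2\le\|f\|_{L^\infty}\|\psi_1\|_{L^2}\|\psi_2\|_{L^2}$, and so $\xi\le\frac12\|f\|_{L^\infty}^2$. Put
$$
K=\|f\|_{L^\infty}^2+|P|+|E_0|^{\frac12}\le C(M)\|f'\|_{L^2},\qquad h=4\sum\eta_l,\qquad\sigma^2=\int s^2d\nu.
$$
By \eqref{tr2}, $h\le K+\sqrt M\sigma$ and $\sigma^2\le K^2+Kh$. Therefore $h+\int|s|\,d\nu\le C(M)K$. For $\lambda\ge2K+4h$, the first term on the right of \eqref{tr1} is at most $2h/\lambda\le\frac12$. The second exceeds $\frac12$ only on a set of length $\le C(M)K$. This proves (b).
\end{proof}

\begin{lem}\label{lemmon}
For Schwartz solutions, $\Phi(u(t),\lambda)\ge\Phi(u_0,\lambda)-\omega t$ when $t\ge0$.
\end{lem}

\begin{proof}
The derivative of $\Phi$ along the DNLS vector field is zero. Hence
$$
\partial_t\Phi(u(t),\lambda)=\partial_s\big|_{s=0}\Phi(e^{-isk}u(t),\lambda).
$$
If $\phi$ solves \eqref{pr} for $e^{-isk}u$, then $\phi+sk$ solves \eqref{pr} for $u$ with the extra term $sk'$ on the right. This term is non-negative for $s\ge0$. By comparison,
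$$
T_{e^{-isk}u}(\phi)\ge T_u\big(\phi+sk(-\infty)\big)-sk(+\infty).
$$
Averaging in $\phi$ gives $\Phi(e^{-isk}u,\lambda)\ge\Phi(u,\lambda)-s\omega$, and the lemma follows.
\end{proof}

By approximation, it suffices to prove the bound in Theorem \ref{thm4} for non-zero Schwartz data. Such solutions remain Schwartz on their $H^1$ lifespan, by the usual energy estimates. Let $0\le\omega t\le1$. With the constants of Lemma \ref{lemPhi}, put
$$
\lambda_-=C(M)\|\partial_xu_0\|_{L^2},\qquad\lambda_+=e^{CM+2}\lambda_-,\qquad\ell=(2M\lambda_+)^{-1}.
$$
We claim that every interval $I$ of length $\ell$ carries mass $m_I=\int_I|u(t)|^2\le4$.

Let $f$ equal $u(t)$ to the left of $I$, zero on $I$, and $e^{-i}u(t)$ to the right of $I$. For $\lambda\le\lambda_+$ and a solution of \eqref{pr} with potential $u(t)$, the function $\phi+\lambda x$ increases across $I$ by at most $\sqrt{2\lambda\ell M}\le1$. Multiplying the potential by $e^{-i}$ shifts the solutions of \eqref{pr} by $-1$. So $T_{u(t)}\le T_f+1$ by comparison. Lemma \ref{lemPhi} provides $\lambda\in(\lambda_-,\lambda_+)$ with $\Phi(u_0,\lambda)\ge M-1$ and $\Phi(f,\lambda)\le M-m_I+1$. By Lemma \ref{lemmon},
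$$
M-2\le\Phi(u(t),\lambda)\le\Phi(f,\lambda)+1\le M-m_I+2 ,
$$
which proves the claim.

Choose a non-zero $\psi\in C_c^\infty(0,1)$ with $0\le\psi\le1$ and $\int\psi^2\le2\int\psi^6$. We apply \eqref{GN} to $\psi((x-y)/\ell)v$, which has mass at most $4$, and integrate in $y$. This gives
$$
\frac1{16}\|v\|_{L^6}^6\le\frac8{\pi^2}\|v_x\|_{L^2}^2+CM\ell^{-2}.
$$
Since $8<\pi^2$ and $E_0(t)\le E_0(0)+\omega M$, we conclude that
$$
\|u_x(t)\|_{L^2}+\sqrt\omega\le C(M)\big(\|\partial_xu_0\|_{L^2}+\sqrt\omega\big),\qquad0\le\omega t\le1 .
$$
Iterating this estimate proves Theorem \ref{thm4}. \qed

\end{document}
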